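\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Maximin-Share Allocation of Chores with Known Totals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores arrive one at a time, and each must be assigned at once to one of $n$ agents with additive costs. The algorithm knows every agent's total cost in advance. For identical costs, the best possible approximation of the maximin share (MMS) tends to about $1.585$. For heterogeneous costs, the known bounds were $1.585$ and $2-O(1/n)$, and either end could have been the truth.

We rule out both ends. No deterministic algorithm guarantees a ratio below $1+1/\sqrt2-4/(n+4)$, which tends to about $1.707$, so heterogeneous costs are strictly harder than identical ones. We also give a deterministic $11/6$-approximation for every $n$. The algorithm takes $O(n)$ time per chore, works with MMS values in place of totals, and tolerates inexact advice. The exact limiting ratio remains open.
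\end{abstract}

\section{Introduction}

The maximin share (MMS) of Budish~\cite{Budish} is a standard benchmark for dividing indivisible items. For chores, it is the cost of the worst bundle in an agent's best partition of all chores into $n$ bundles. Offline, every agent with additive costs can be kept within $13/11$ of their MMS~\cite{HS}, and within $1+\varepsilon$ when $n$ is large~\cite{LinEtAl}.

Chores such as service requests or manufacturing orders often have to be assigned as they arrive. Without information about the future, no deterministic algorithm beats the trivial ratio $n$~\cite{SS,Song}. Zhou, Bai and Wu~\cite{ZBW} showed that one number per agent changes this: if each agent's total cost is known, the ratio $2-1/n$ is achievable. Chen and Zhu~\cite{CZ} recently improved it to $2-1/\lceil(n+1)/2\rceil$ for $n\ge3$. Both ratios tend to $2$.

For large $n$, the best lower bound we are aware of comes from identical costs. That case is makespan scheduling with known total processing time, whose optimal ratio tends to about $1.585$~\cite{AH,KKG}. The gap left by~\cite{ZBW} thus contains two qualitative questions. Is heterogeneity any harder than the scheduling problem? Can the ratio be bounded away from $2$? We answer both affirmatively.

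\paragraph{Our contributions.}

\textit{An $11/6$-approximation (Section~\ref{sec:alg}).}
We give a deterministic algorithm with ratio $11/6$ for every $n$, given either the totals or the MMS values (Theorem~\ref{thm:alg}). This improves on~\cite{CZ} for all $n\ge12$. A first phase leaves every agent room for one large chore. A second phase splits the remaining chores among a set of workers by a weighted rule, and sends overflow chores to backup agents. Some backups already hold a large chore. Such an agent is forced to accept another only after seeing $n+1$ large chores, and by then their MMS is high enough to allow it.

\textit{Impossibility (Section~\ref{sec:lb}).}
With known totals, no deterministic algorithm has ratio below $1+1/\sqrt2-4/(n+4)$ (Theorem~\ref{thm:lb}). The exact bound in the theorem exceeds the optimum for identical costs for every $n\ge24$.

\begin{table}[ht]
\centering
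\small
\caption{Deterministic MMS ratios for chores as $n\to\infty$. Smaller is better.}
\label{tab}
\begin{tabular}{llll}
\toprule
Costs & Advice & Achievable guarantee & Impossibility bound\\
\midrule
Heterogeneous & Totals & $11/6$ [Theorem~\ref{thm:alg}] & $1+1/\sqrt2$ [Theorem~\ref{thm:lb}]\\
 & & previously $2$ \cite{CZ,ZBW} & previously $1.585$ \cite{AH}\\
Heterogeneous & MMS & $11/6$ [Theorem~\ref{thm:alg}] & $4/3$ \cite{AR}\\
 & & previously $2$ \cite{CZ,ZBW} & \\
\midrule
Identical & Totals & $1.585$ \cite{KKG} & $1.585$ \cite{AH}\\
Identical & MMS & below $3/2$ \cite{Bohm24} & $4/3$ \cite{AR}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Relations to other advice models.}
For goods, totals give no positive MMS guarantee when $n\ge3$~\cite{ZBW}. Berlin, Eden and Feldman~\cite{BEF}, and independently Chen and Zhu~\cite{CZ}, show that with MMS advice the optimal guarantee is $(1+o(1))/\ln n$. For chores, an MMS value bounds the total from above, and our algorithm needs nothing more.

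Our approach comes from~\cite{BEF}. Their algorithm assigns large goods by priority and the other goods by weights that compensate agents for their place in the priority order. We apply this compensation to chores. An agent who takes a large chore early must pass on later ones, and so may have more cost still to come than the other agents. We weight each agent by the reciprocal of this remaining cost. The resulting harmonic condition is checked by Cauchy--Schwarz, which~\cite{BEF} use on a similar sum in their impossibility proof. Our adversary also follows theirs: an agent's costs depend on what that agent holds, and final items complete a partition built for that agent.

\paragraph{Further Related Work.}

\textit{Online allocation of chores.}
Zhou, Bai and Wu~\cite{ZBW} assign each chore to a cheapest active agent, and our analysis builds on that rule. The bound of Chen and Zhu~\cite{CZ} uses advice for only about half of the agents. It prompted our pairing of workers with one-chore backups, which we do not claim as new. Chen and Tan~\cite{CT} study known totals under several fairness notions. Li, Lin, Miao and Wu~\cite{LiEtAl} consider arriving agents.

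\textit{Semi-online scheduling.}
Identical costs with MMS advice give the bin stretching problem~\cite{AR}. Two-phase algorithms that first keep room for one large job are familiar there~\cite{Bohm16}. Bounding the optimum by pigeonhole on the $n+1$ largest jobs is also standard.

\section{Preliminaries}

There are $n\ge2$ agents and a finite set $M$ of chores. Agent $i$ has a nonnegative additive cost function $c_i$. When chore $e$ arrives, the algorithm sees $c_1(e),\dots,c_n(e)$ and assigns $e$ irrevocably. It does not know $|M|$. The \emph{load} of an agent is their cost for the chores they hold, and $A_i$ is the final bundle of agent $i$.

\paragraph{Maximin Share Fairness.}
The MMS of agent $i$ is
\[
\mu_i=\min_{(S_1,\dots,S_n)}\ \max_k\ c_i(S_k),
\]
where the minimum is over partitions of $M$ into $n$ possibly empty bundles. An algorithm has ratio $\alpha$ if $c_i(A_i)\le\alpha\mu_i$ for all agents on all inputs. Clearly $\mu_i\ge c_i(M)/n$, and $\mu_i\ge c_i(e)$ for every chore $e$. If $n+1$ chores each cost $i$ at least $t$, then two of them share a bundle, so $\mu_i\ge2t$.

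\paragraph{Advice.}
Our algorithm receives numbers $\tau_i\ge c_i(M)/n$ and guarantees
\begin{equation}\label{eq:goal}
c_i(A_i)\le\alpha\max\{\tau_i,\mu_i\}\qquad\text{for every } i.
\end{equation}
This covers both kinds of advice, exact or not.

\begin{proposition}\label{prop:advice}
Let $\theta_i$ be either $c_i(M)/n$ or $\mu_i$. Suppose we are given $\eta\in(0,1]$ and estimates with $\eta\theta_i\le\widehat\theta_i\le\theta_i/\eta$. An algorithm satisfying \eqref{eq:goal}, run with $\tau_i=\widehat\theta_i/\eta$, has ratio $\alpha/\eta^2$.
\end{proposition}
\begin{proof}
We have $c_i(M)/n\le\theta_i\le\tau_i\le\theta_i/\eta^2\le\mu_i/\eta^2$.
\end{proof}

If some $\tau_i$ is zero, agent $i$ can take everything. Otherwise we divide each $c_i$ by $\tau_i$. From now on $c_i(M)\le n$, and the benchmark in \eqref{eq:goal} is $\bar\mu_i=\max\{1,\mu_i\}$.

\section{An $11/6$-approximation}\label{sec:alg}

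\subsection{The Algorithm}

Throughout this section,
\[
\alpha=\tfrac{11}{6},\qquad \beta=\alpha-1=\tfrac56,\qquad \sigma=\tfrac\beta2=\tfrac5{12},\qquad \lambda=\tfrac{16}{15}.
\]
An agent with load at most $\beta$ can accept any one chore, since $\beta+\bar\mu_i\le\alpha\bar\mu_i$. The first phase gives up this ability only when it has to. The second phase spends it on chores that overflow other agents.

\paragraph{First phase.}
An agent with load $L_i$ is \emph{free} if $L_i\le\sigma$, \emph{parked} if $\sigma<L_i\le\beta$, and \emph{heavy} if $L_i>\beta$. For a heavy agent $i$, let $h_i$ be the chore that made $i$ heavy. Let $b_i=c_i(h_i)$, and let $g_i=L_i-b_i$ be the cost of the other chores of $i$. The \emph{room} of an agent is
\[
r_i=\begin{cases}\beta-L_i&\text{if $i$ is free},\\ \alpha-g_i-\min\{b_i,1\}&\text{if $i$ is heavy}.\end{cases}
\]
For a heavy agent,
\begin{equation}\label{eq:room}
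r_i\ge\alpha-L_i\qquad\text{and}\qquad r_i\ge\beta-g_i.
\end{equation}
Parked agents receive nothing more in this phase.

\paragraph{Second phase.}
Let $F$, $P$ and $H$ be the free, parked and heavy agents when the first phase ends, and let $D_i$ be the bundle of $i$ at that time. Unless we say otherwise, $L_i$, $g_i$ and $r_i$ also refer to that time. The remaining chores cost agent $i$ at most
\[
R_i=n-\sum_j c_i(D_j).
\]
We single out two possibly overlapping sets of heavy agents,
\[
Z=\{i\in H: L_i\le\lambda\},\qquad Q=\{i\in H: g_i+\tfrac35L_i\le\beta\}.
\]
Given a nonempty set $W\subseteq F\cup Z$ of \emph{workers}, its \emph{backups} are
\[
B(W)=\begin{cases}F\cup P\cup(Q\setminus W)&\text{if }W\subseteq Z,\\ (F\cup P)\setminus W&\text{otherwise}.\end{cases}
\]
When all $R_i$ are positive, we call $W$ a \emph{plan} if
\begin{equation}\label{eq:plan}
|W|\le|B(W)|+1\qquad\text{and}\qquad\sum_{i\in W}\frac{\alpha-L_i}{R_i}\ge1.
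\end{equation}

\medskip
\hrule
\smallskip
\noindent\textbf{Algorithm 1.}
While there are at least two more free agents than parked agents, assign the next chore $e$ as follows.
\begin{enumerate}
\item If some free or heavy agent $i$ has $c_i(e)\le r_i$, give $e$ to the one among them with the least cost.
\item Otherwise, give $e$ to a free agent of least cost. This agent becomes heavy.
\end{enumerate}
Then, if some $R_i$ is zero, give all remaining chores to $i$. Otherwise choose a plan $W$, and mark all workers active and all backups unused. For each further chore $e$, select an active worker $j$ minimizing $c_j(e)/R_j$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If the current load of $j$ plus $c_j(e)$ is at most $\alpha$, give $e$ to $j$.
\item Otherwise, make $j$ inactive and give $e$ to an unused backup, who is then marked used. Prefer a backup $i\in Q$ with $c_i(e)\le r_i$, then a backup in $F\cup P$, and then any other.
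\end{enumerate}
\hrule
\medskip

\begin{theorem}\label{thm:alg}
For every $n\ge2$, Algorithm~1 satisfies \eqref{eq:goal} with $\alpha=11/6$, using $O(n)$ arithmetic operations per chore. In particular, it has ratio $11/6$ given either all totals or all MMS values.
\end{theorem}

We first show that the opening phase is safe, and that any plan lets the second phase finish safely. Most of the work lies in showing that a plan exists. Write $f=|F|$ and $p=|P|$.

\begin{lemma}\label{lem:first}
A heavy agent $i$ with nonnegative room has load at most $\alpha\bar\mu_i$. During the first phase, every agent $i$ has load at most $\alpha\bar\mu_i$. If the phase ends, then $f\ge1$ and $f\in\{p,p+1\}$.
\end{lemma}
\begin{proof}
Let $i$ be heavy with $r_i\ge0$. If $b_i\le1$, then $L_i\le\alpha$. If $b_i>1$, then $g_i\le\beta$ and $L_i\le\beta+b_i\le\alpha\bar\mu_i$.

Agents become heavy only by Rule~2, and they start with room at least $\alpha-\sigma-1>0$. Rule~1 keeps the room of a heavy agent nonnegative. All other agents have load at most $\beta$.

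The number of free agents minus the number of parked agents starts at $n\ge2$ and drops by at most two per chore. It therefore stops at $1$ or $0$. It stops at $0$ only if the last chore parked an agent, so $f\ge1$ in both cases.
\end{proof}

The next lemma is the weighted comparison of~\cite{BEF}, adapted to chores.

\begin{lemma}\label{lem:weighted}
If $W$ is a plan, some worker stays active forever. Hence Rule~4 always finds an unused backup.
\end{lemma}
\begin{proof}
Suppose all workers become inactive, and let $i$ be the last. Let $T_j$ be the set of chores for which worker $j$ was selected, including the one that made $j$ inactive. These sets are disjoint, and $c_j(T_j)>\alpha-L_j$. Agent $i$ was active when each $e\in T_j$ arrived, so $c_i(e)/R_i\ge c_j(e)/R_j$. Therefore
\[
1\ge\sum_{j\in W}\frac{c_i(T_j)}{R_i}\ge\sum_{j\in W}\frac{c_j(T_j)}{R_j}>\sum_{j\in W}\frac{\alpha-L_j}{R_j}\ge1,
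\]
a contradiction. So Rule~4 is used at most $|W|-1\le|B(W)|$ times.
\end{proof}

\begin{lemma}\label{lem:backup}
Every backup $i$ finishes with load at most $\alpha\bar\mu_i$.
\end{lemma}
\begin{proof}
A backup receives at most one chore $e$ in the second phase. This is safe if $i\in F\cup P$, since $L_i\le\beta$. It is also safe if $i\in Q$ and $c_i(e)\le r_i$, since the room of $i$ stays nonnegative.

Otherwise $i\in Q$ and $c_i(e)>r_i$. Then $W\subseteq Z$, so every agent in $F\cup P$ is a backup, and all of them are already used. Consider the following $n+1$ chores: the chores $h_j$ for $j\in H$, the second-phase chores of the agents in $F\cup P$, and $e$. We claim that each costs $i$ more than $\beta-g_i$.

Rule~1 did not apply to $h_j$, so $c_i(h_j)$ exceeds the room that $i$ had when $h_j$ arrived. If $i$ was free then, their load was at most $g_i$, and that room was at least $\beta-g_i$. If $i$ was heavy then, it was at least $r_i\ge\beta-g_i$. The chores given to $F\cup P$ arrived while $i$ was unused, so by Rule~4 they cost $i$ more than $r_i$, as does $e$. This proves the claim.

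It follows that $\bar\mu_i\ge2(\beta-g_i)$. Since $i\in Q$ and $2\beta=5/3$,
\[
L_i\le2\beta(\beta-g_i)\le\beta\bar\mu_i,
\]
and hence $L_i+c_i(e)\le\alpha\bar\mu_i$.
\end{proof}

\begin{lemma}\label{lem:plan}
If the first phase ends with all $R_i$ positive, then a plan exists and can be found with $O(n)$ operations.
\end{lemma}

We prove Lemma~\ref{lem:plan} in the next subsection.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemma~\ref{lem:first} covers the first phase, and the case $R_i=0$ adds no cost. Otherwise the second phase is well defined by Lemmas~\ref{lem:plan} and~\ref{lem:weighted}. Workers start it with load at most $\lambda$ and never exceed $\alpha$. Backups are covered by Lemma~\ref{lem:backup}, and other agents receive nothing more. Each rule, and the update of the numbers $R_i$, takes $O(n)$ operations per chore. The last statement is Proposition~\ref{prop:advice} with $\eta=1$.
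\end{proof}

\subsection{Existence of a Plan}

We try three sets of workers. The free agents suffice unless the heavy agents hold too little cost. In that case we use the earliest members of $Z$, or else all of $Z$ together with some free agents.

Let $u=f+p$ and $\varepsilon=f-p\in\{0,1\}$. Let $\Lambda=\sum_{j\in F}L_j$ and $\Delta=\beta f-(1-\sigma)p$. Then
\begin{equation}\label{eq:delta}
\Delta=\frac p4+\frac{5\varepsilon}{6}=\frac u8+\frac{17\varepsilon}{24},
\qquad u-\sigma p=\frac{19u}{24}+\frac{5\varepsilon}{24}.
\end{equation}
Since $f\ge1$, we have $\Delta\ge1/4$. Comparing coefficients in \eqref{eq:delta} gives
\begin{equation}\label{eq:three}
u-\sigma p-\tfrac35\Delta\le\tfrac{43}{60}u,\qquad
u-\sigma p-\Delta\le\tfrac23u,\qquad
u-\sigma p\le\tfrac{19}{3}\Delta.
\end{equation}

For heavy agents, write $i\prec j$ if $i$ became heavy before $j$. Let $\ell_j\le\sigma$ be the load of $j\in H$ just before receiving $h_j$, and define
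\[
\phi_j=\ell_j+b_j+\min\{g_j-\ell_j,\sigma\}.
\]
Then $\beta<\phi_j\le L_j$, with $\phi_j=L_j$ if $g_j\le\sigma$. Moreover, $\phi_j$ either equals $L_j$ or exceeds $\beta+\sigma>\lambda$. Hence
\begin{equation}\label{eq:phi}
\phi_j=L_j\quad(j\in Z),\qquad\phi_j>\lambda\quad(j\in H\setminus Z).
\end{equation}

We begin by bounding what each bundle costs a potential worker.

\begin{lemma}\label{lem:view}
Let $i\in F\cup Z$.
\begin{enumerate}
\item[(a)] $c_i(D_j)\ge L_j$ for $j\in F$, and $c_i(D_j)\ge\sigma$ for $j\in P$.
\item[(b)] If $j\in H$, and either $i\in F$ or $j\prec i$, then $c_i(D_j)\ge\phi_j$.
\item[(c)] If $i\in Z$, $j\in H$ and $i\prec j$, then $c_i(D_j)\ge\alpha-L_i+\min\{g_j,\sigma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Agent $i$ was never parked and always had room at least $\sigma$, because $\beta-\sigma=\sigma$ and $\alpha-\lambda>\sigma$. So if Rule~1 gave $e$ to $j$, then either $i$ was a candidate and $c_i(e)\ge c_j(e)$, or $c_i(e)>\sigma$. Every set $T$ of chores given to $j$ by Rule~1 therefore satisfies
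\begin{equation}\label{eq:ruleone}
c_i(T)\ge\min\{c_j(T),\sigma\}.
\end{equation}
This proves (a). In (b), agent $i$ was free when $h_j$ arrived, so $c_i(h_j)\ge b_j$ by Rule~2. Apply \eqref{eq:ruleone} separately to the chores that $j$ received before and after $h_j$. In (c), the chore $h_j$ exceeded the room of $i$, which was at least $\alpha-L_i$ by \eqref{eq:room}. Apply \eqref{eq:ruleone} to $D_j\setminus\{h_j\}$.
\end{proof}

By (c), an early member of $Z$ may find the later bundles cheap, and so have a large $R_i$. The weights let us work with the average of the $R_i$ in place of the largest one. Set $\kappa=1/256$.

\begin{lemma}\label{lem:avg}
Let $S\subseteq Z$ have size $x\ge1$ and mean load $1-a$, so that $-1/15\le a<1/6$. Let $\bar R$ be the mean of $R_i$ over $S$. Then
\begin{align}
\sum_{i\in S}\frac{\alpha-L_i}{R_i}&\ge\frac{x(5/6+a-\kappa)}{\bar R},\label{eq:cs}\\
\bar R&\le u-\sigma p-\Lambda+\frac{x-1}{12}+a+\frac1x\sum_{i\in S}\ \sum_{j\in H\setminus S}\bigl(1-c_i(D_j)\bigr).\label{eq:rbar}
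\end{align}
\end{lemma}
\begin{proof}
Let $v_i=\sqrt{\alpha-L_i}$, and let $\bar v$ be the mean of these numbers over $S$. As $\alpha-\lambda=23/30>(7/8)^2$, all of them lie in $[7/8,1]$. Their variance is thus at most $(1/16)^2=\kappa$, which gives $\bar v^2\ge5/6+a-\kappa$. By Cauchy--Schwarz,
\[
\sum_{i\in S}\frac{v_i^2}{R_i}\ge\frac{(\sum_{i\in S}v_i)^2}{\sum_{i\in S}R_i}=\frac{x\bar v^2}{\bar R}.
\]
This proves \eqref{eq:cs}.

For $i\prec j$ in $S$, Lemma~\ref{lem:view}(b,c) and \eqref{eq:phi} give
\[
c_j(D_i)+c_i(D_j)\ge L_i+(\alpha-L_i)=\alpha.
\]
Summing over pairs and adding the terms $c_i(D_i)=L_i$, we get
\[
\frac1x\sum_{i\in S}\sum_{j\in S}c_i(D_j)\ge\frac{11}{12}(x-1)+1-a.
\]
By Lemma~\ref{lem:view}(a), the bundles of $F\cup P$ cost each $i\in S$ at least $\Lambda+\sigma p$. Substituting these bounds and $n=u+x+|H\setminus S|$ into the definition of $R_i$ yields \eqref{eq:rbar}.
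\end{proof}

\begin{lemma}\label{lem:free}
Either $F$ is a plan, or
\begin{equation}\label{eq:deficit}
\sum_{j\in H}(1-\phi_j)>\Delta.
\end{equation}
\end{lemma}
\begin{proof}
The set $F$ is nonempty and has $p\ge f-1$ backups. Suppose \eqref{eq:deficit} fails. By Lemma~\ref{lem:view}(a,b), every $i\in F$ has
\[
R_i\le u-\sigma p-\Lambda+\sum_{j\in H}(1-\phi_j)\le u-\sigma p-\Lambda+\Delta=\alpha f-\Lambda.
\]
The right side equals $\sum_{j\in F}(\alpha-L_j)$, so \eqref{eq:plan} holds.
\end{proof}

A \emph{prefix} is an initial segment of $Z$ in the order $\prec$. Call a prefix $W$ \emph{long} if $|W|\ge u+|Q\setminus W|$.

\begin{lemma}\label{lem:prefix}
Suppose \eqref{eq:deficit} holds and a long prefix exists. Then the shortest long prefix $W$ is a plan.
\end{lemma}
\begin{proof}
Let $x=|W|$ and $q=|Q\setminus W|$, so $x\ge u+q\ge1$. Removing the last member of $W$ leaves a prefix that is not long. Hence $x-1<u+q+1$, that is, $x\le|B(W)|+1$.

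We claim that for $i\in W$ and $j\in H\setminus W$,
\begin{equation}\label{eq:claim}
c_i(D_j)+\tfrac35(\phi_j-1)\ge\begin{cases}2/3&\text{if }j\in Q,\\1&\text{if }j\notin Q.\end{cases}
\end{equation}
If $j\prec i$, then $j\notin Z$ because $W$ is a prefix. Thus $c_i(D_j)\ge\phi_j>1$, and the claim holds. If $i\prec j$, Lemma~\ref{lem:view}(c) bounds the left side from below by
\[
\tfrac{23}{30}+\min\{g_j,\sigma\}+\tfrac35(\phi_j-1).
\]
Since $\phi_j>5/6$, this is at least $2/3+\min\{g_j,\sigma\}$. That settles the cases $j\in Q$ and $g_j\ge\sigma$. In the remaining case $\phi_j=L_j$ and $g_j+\frac35L_j>\frac56$, so the bound exceeds $\frac{23}{30}+\frac56-\frac35=1$.

Let $1-a$ be the mean load of $W$. By \eqref{eq:phi} and \eqref{eq:deficit}, $\sum_{j\in H\setminus W}(\phi_j-1)<xa-\Delta$. Combining this with \eqref{eq:claim} and \eqref{eq:rbar} for $S=W$,
\[
\bar R\le u-\sigma p+\frac{x-1}{12}+a+\frac q3+\frac35(xa-\Delta).
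\]
By \eqref{eq:three}, $u-\sigma p-\frac35\Delta+\frac q3\le\frac{43}{60}(u+q)\le\frac{43}{60}x$. Therefore
\[
x\Bigl(\frac56+a-\kappa\Bigr)-\bar R\ \ge\ x\Bigl(\frac1{30}+\frac{2a}5-\kappa\Bigr)+\frac1{12}-a.
\]
Since $a\ge-1/15$, the coefficient of $x$ on the right is at least $1/150-\kappa>0$. The right side is thus at least its value at $x=1$, namely $7/60-3a/5-\kappa>1/60-\kappa>0$. Now \eqref{eq:cs} gives \eqref{eq:plan}.
\end{proof}

\begin{lemma}\label{lem:all}
Suppose \eqref{eq:deficit} holds and no prefix is long. Let $z=|Z|$, and let $F'$ be any set of $f'=\max\{0,\lceil(u-z)/2\rceil\}$ free agents. Then $W=Z\cup F'$ is a plan.
\end{lemma}
\begin{proof}
The set $F'$ exists because $f=\lceil u/2\rceil$. If $f'=0$, then $|W|<|B(W)|$ because $Z$ is not long. If $f'>0$, then $|W|=z+f'\le u-f'+1=|B(W)|+1$.

By \eqref{eq:phi} and \eqref{eq:deficit}, the set $Z$ is nonempty. Let $1-a$ be its mean load, and let $d=|H\setminus Z|$. The same two relations give
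\begin{equation}\label{eq:za}
za>\Delta+d/15.
\end{equation}
Hence $0<a<1/6$ and $z>6\Delta$. By \eqref{eq:delta}, $z\ge2$ and $z>5\varepsilon$. Define
\[
T=z\bigl(\tfrac56+a-\kappa\bigr)+\sum_{i\in F'}(\alpha-L_i)\ \ge\ z\bigl(\tfrac56+a-\kappa\bigr)+\alpha f'-\Lambda,
\]
and let $\bar R$ be the mean of $R_i$ over $Z$. We show that $\bar R\le T$, and that $R_i\le T$ for all $i\in F'$. By \eqref{eq:cs}, the sum in \eqref{eq:plan} is then at least $T/T=1$.

\smallskip\noindent\textbf{The agents in $Z$.}
For $i\in Z$ and $j\in H\setminus Z$, we have $c_i(D_j)\ge\alpha-L_i$. This follows from Lemma~\ref{lem:view}(c) if $i\prec j$, and from (b) and $\phi_j>1>\alpha-L_i$ if $j\prec i$. So the last term of \eqref{eq:rbar} with $S=Z$ is at most $d(1/6-a)$, and
\begin{equation}\label{eq:gap}
T-\bar R\ge z\Bigl(\frac34+a-\kappa\Bigr)+\alpha f'-(u-\sigma p)+\frac1{12}-a-d\Bigl(\frac16-a\Bigr).
\end{equation}

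\smallskip\noindent\emph{Case 1: $a<1/10$.}
By \eqref{eq:three} and \eqref{eq:za},
\[
u-\sigma p\le\frac{19}3za\le\frac{19}{30}z,\qquad
d\Bigl(\frac16-a\Bigr)\le15za\Bigl(\frac16-a\Bigr)\le\frac5{48}z.
\]
Since also $za\ge a$, \eqref{eq:gap} gives
\[
T-\bar R\ge z\Bigl(\frac34-\frac{19}{30}-\frac5{48}-\kappa\Bigr)=z\Bigl(\frac1{80}-\kappa\Bigr)>0.
\]

\smallskip\noindent\emph{Case 2: $a\ge1/10$.}
By \eqref{eq:za}, $d(1/6-a)\le d/15<za-\Delta$. We also have $\alpha f'\ge\frac23(u-z)$ and $a<1/6$. Using \eqref{eq:three} in \eqref{eq:gap},
\[
T-\bar R\ge z\Bigl(\frac34-\kappa\Bigr)+\frac23(u-z)-\frac23u-\frac1{12}=z\Bigl(\frac1{12}-\kappa\Bigr)-\frac1{12},
\]
which is positive because $z\ge2$.

\smallskip\noindent\textbf{The agents in $F'$.}
Let $i\in F'$, so $u\ge z+1$ and $\alpha f'\ge\frac{11}{12}(u-z)$. Lemma~\ref{lem:view}(a,b) and \eqref{eq:phi} give $R_i\le u-\sigma p-\Lambda+za$. By \eqref{eq:delta},
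\[
T-R_i\ge\frac u8-z\Bigl(\frac1{12}+\kappa\Bigr)-\frac{5\varepsilon}{24}
\ge z\Bigl(\frac1{24}-\kappa\Bigr)+\frac18-\frac{5\varepsilon}{24}
\ge\frac18-5\kappa>0,
\]
where the third inequality uses $z>5\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
One of Lemmas~\ref{lem:free}, \ref{lem:prefix} and~\ref{lem:all} supplies a plan. The order $\prec$ is recorded during the first phase, so the three candidate sets can be built and tested in linear time.
\end{proof}

\section{Impossibility Bound}\label{sec:lb}

Here every agent is announced to have total cost exactly $n$. For $n\ge12$, set
\[
y=\frac n{n+4},\qquad s=\frac{1-y+\sqrt{1+y^2}}2,\qquad\rho_n=y+s.
\]
Then $3/4\le y<1$. It follows that $1/2\le s\le y$, since the second inequality is equivalent to $8y^2\ge6y$. Also $2s^2+2(y-1)s=y$, which rearranges to
\begin{equation}\label{eq:rho}
\rho_n=y+s=1+\frac y{2s}\le2.
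\end{equation}

\paragraph{Overview of the input sequence.}
The adversary presents chores until some agent takes a second one. A chore costs almost $1$ to an agent with an empty bundle, and only $s\approx1/\sqrt2$ to an agent who already holds a chore. An agent who takes a second chore early has load $y+s$ while their MMS is still $1$. If nobody does so, each of the first $n-2$ recipients has passed on two chores of cost $s$. These fit into one bundle of cost $2s$, leaving a bundle for a last chore of cost $2s$. Our choice of $s$ makes the two outcomes equally bad. The last two recipients are handled by raising their costs.

\medskip\noindent\textbf{First phase.}
Present $e_1,e_2,\dots$ as follows, and stop as soon as some agent holds two chores. For $t\le n-2$, the chore $e_t$ costs $y$ to every agent with an empty bundle and $s$ to every other agent. If the phase continues past $e_{n-2}$, exactly two agents have empty bundles. Call these two agents \emph{special}; all other agents are \emph{ordinary}. The next chores have the following costs.
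\[
\begin{array}{l|ccc}
&e_{n-1}&e_n&e_{n+1}\\\hline
\text{ordinary agents}&s&s&2s\\
\text{special agents}&2y&2y&2y
\end{array}
\]
The phase stops at $e_{n+1}$ at the latest. Its chores cost any agent at most $(n-2)y+6y=n$ in total.

\medskip\noindent\textbf{Second phase.}
Present $n$ more chores that bring every agent's total to exactly $n$. Their costs are chosen in the proof below.

\begin{lemma}\label{lem:victim}
Let $j$ be the agent who receives two chores in the first phase. There is a number $\nu\ge1$ such that $j$ has load at least $\rho_n\nu$, and the first-phase chores can be partitioned into $n$ bundles that each cost $j$ at most $\nu$.
\end{lemma}
\begin{proof}
Suppose $j$ is special. Then $j$ has load $4y$. Take $\nu=2y$, put $e_1$ and $e_2$ together, and put every other chore in its own bundle.

Suppose $j$ is not special and the phase stops by $e_n$. Then $j$ has load $y+s$. There are at most $n$ chores, each costing $j$ at most $1$, so we can take $\nu=1$.

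Finally, suppose $j$ is ordinary and receives $e_{n+1}$. Then $j$ has load $y+2s$. Take $\nu=2s\ge1$, put $e_{n-1}$ and $e_n$ together, and put every other chore in its own bundle.

In each case the load is at least $\rho_n\nu$ by \eqref{eq:rho}.
\end{proof}

\begin{theorem}\label{thm:lb}
For every $n\ge12$, no deterministic online algorithm that knows all total costs has ratio less than
\[
\rho_n=\frac{1+y+\sqrt{1+y^2}}2\ \ge\ 1+\frac1{\sqrt2}-\frac4{n+4}.
\]
\end{theorem}
\begin{proof}
Take $j$, $\nu$ and the partition from Lemma~\ref{lem:victim}. The first-phase chores cost $j$ at most $n$, and $n\le n\nu$. We can therefore choose the costs to $j$ of the $n$ second-phase chores so that $c_j(M)=n$, and so that adding the $k$th of them to the $k$th bundle leaves its cost at most $\nu$. For each other agent, choose any nonnegative costs that make the total $n$.

The input now agrees with the announced totals, and $\mu_j\le\nu$. Loads never decrease, so $c_j(A_j)\ge\rho_n\mu_j$. For the displayed inequality, note that $(1+y+\sqrt{1+y^2})/2$ equals $1+1/\sqrt2$ at $y=1$ and has derivative at most $1$.
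\end{proof}

The sequence $\rho_n$ is increasing, and $\rho_{24}>1.587$. Identical costs admit a ratio below $1.586$ for every $n$~\cite{KKG}, so the two problems differ for all $n\ge24$. Padding with zero-cost chores makes $|M|=2n+1$, so knowing the number of chores does not help. The construction reacts only to past assignments, so it also bounds ex post guarantees of randomized algorithms against an adaptive adversary.

\section{Discussion}

For large $n$, the optimal ratio with known totals lies strictly between the scheduling value $1.585$ and $2$. Our bounds narrow it to the interval from $1+1/\sqrt2-o(1)$ to $11/6$ (Table~\ref{tab}), but we have not determined it. The impossibility relies on the algorithm not knowing whether an agent's MMS is $1$ or larger, so it does not apply to MMS advice. It remains open whether MMS advice is strictly more useful than totals for heterogeneous chores as $n\to\infty$, as it is for goods.

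\section*{AI Usage Statement}
This paper, including its proofs, was produced by an AI system. It has not been independently refereed.

\end{document}
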